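\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Problem}[Thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

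\title[Varieties of modules for $\Z/3\times\Z/3$]{Varieties of modules for $\Z/3\times\Z/3$\\ and a conjecture of Levy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variety of pairs of commuting $n\times n$ matrices $x,y$ with $x^3=y^3=0$ has dimension $\lfloor 9n^2/10\rfloor$. For large $n$ we find its components of maximal dimension. The result holds in every characteristic and for any two coprime cubic forms in place of $x^3$ and $y^3$. In characteristic three it gives the Krull dimension of the cohomology ring of the second Frobenius kernel of $\GL_n$. We also disprove, in every odd characteristic, Levy's conjecture that the restricted nullcone of the centralizer of a nilpotent element is equidimensional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

\section{Introduction and main results}

\subsection{Introduction}
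Fix an algebraically closed field $K$. For a finite-dimensional factor algebra $B$ of $K[X,Y]$, the variety $\md(B,n)$ consists of the pairs $(x,y)$ of commuting $n\times n$ matrices which satisfy the relations of $B$.

If $K$ has characteristic $p>0$, then
\[
B_p:=K[X,Y]/(X^p,Y^p)
\]
is isomorphic to the group algebra of $\Z/p\times\Z/p$, and $\md(B_p,n)$ is the \emph{restricted nilpotent commuting variety} of $\gl_n$. For $n\le p$ it contains all pairs of commuting nilpotent matrices. It is then irreducible of dimension $n^2-1$ by work of Baranovsky \cite{Ba}, Basili \cite{Bas} and Premet \cite{P}. The prime $2$ was treated for all $n$ by Levy.

\begin{Thm}[Levy \cite{L}]\label{thm:levy}
For $p=2$, every irreducible component of $\md(B_2,n)$ has dimension $\lfloor 3n^2/4\rfloor$.
\end{Thm}

The algebra $B_2$ is tame, and so are the algebras $K[X,Y]/(XY,X^a,Y^b)$, whose module varieties were decomposed by Schr\"oer \cite{S}. For odd $p$ the algebra $B_p$ is wild, and an example in \cite{L} shows that $\md(B_p,n)$ need not be equidimensional. This leaves the following problem.

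\begin{Problem}\label{problem}
Compute the dimension of $\md(B_p,n)$ for odd $p$ and $n>p$.
\end{Problem}

Levy expected equidimensionality to survive once the first matrix is fixed. For a reductive group with Lie algebra $\mathfrak g$, let $\cN_1:=\{y\in\mathfrak g\mid y^{[p]}=0\}$, and let $\z(e)$ be the centralizer of a nilpotent element $e\in\mathfrak g$.

\begin{Conj}[Levy \cite{L}]\label{conj}
In good characteristic, the variety $\z(e)\cap\cN_1$ is equidimensional.
\end{Conj}

He proved this for $\gl_n$ when $p=2$ and $e^2=0$, and used it in the proof of Theorem~\ref{thm:levy}.

We solve Problem~\ref{problem} for $p=3$ and all $n$, and we disprove Conjecture~\ref{conj} for all odd $p$. We do not solve Problem~\ref{problem} for $p\ge5$.

\subsection{Main results}
Let $\m:=(X,Y)$. The \emph{radical layering} of a module $M$ is the sequence $\bh=(h_0,h_1,\ldots)$ with $h_i:=\dim \m^iM/\m^{i+1}M$. For $\bh\in\Z^3$ put
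\[
|\bh|:=h_0+h_1+h_2
\quad\text{and}\quad
q(\bh):=h_0^2+h_1^2+h_2^2-h_0h_1-h_1h_2 .
\]

\begin{Thm}\label{thm:intro1}
Let $K$ have arbitrary characteristic, and let $A=K[X,Y]/(f,g)$, where $f$ and $g$ are coprime cubic forms.
\begin{itemize}
\item[(i)] For all $n$ we have $\dim\md(A,n)=\lfloor 9n^2/10\rfloor$.
\item[(ii)] For $n\ge10$ the variety $\md(A,n)$ is not equidimensional.
\item[(iii)] For $n\ge120$, the generic radical layering gives a bijection from the components of maximal dimension to the triples $\bh\in\N^3$ with $|\bh|=n$ and $q(\bh)=\lceil n^2/10\rceil$. The number of these components is
\[
\begin{cases}
3&\text{if } n\equiv\pm1 \pmod{10},\\
2&\text{if } n\equiv\pm2,\,5 \pmod{10},\\
1&\text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{Thm}

We have not tried to optimize the bound $120$. Some bound is needed, since for $n=9$ the orbit of the free module also has maximal dimension.

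Every prime is good for $\GL_n$, so our second result contradicts Conjecture~\ref{conj}.

\begin{Thm}\label{thm:intro2}
Let $K$ have odd characteristic $p$, let $k\ge1$, and let $e\in\gl_{kp^2+1}$ be nilpotent with $kp$ Jordan blocks of size $p$ and one block of size $1$. Then $\z(e)\cap\cN_1$ has two irreducible components whose dimensions differ by at least $2k$.
\end{Thm}

For Theorem~\ref{thm:intro1} we first split off free summands, which leaves at most four radical layers. The upper two layers form a Kronecker module, and so do the lower two. When these Kronecker modules are fixed, the remaining equations are linear. Kronecker's classification then reduces the upper bound to an inequality for one quadratic form in eight variables.

\subsection{Frobenius kernels}
Let $G_{(2)}$ be the second Frobenius kernel of $G=\GL_n$ in characteristic $p$. Suslin, Friedlander and Bendel \cite{SFB1,SFB2} proved that the maximal ideal spectrum of $H^{\mathrm{ev}}(G_{(2)},K)$ is homeomorphic to $\md(B_p,n)$. Thus Theorem~\ref{thm:intro1} has the following consequence.

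\begin{Cor}
For $p=3$ the ring $H^{\mathrm{ev}}(G_{(2)},K)$ has Krull dimension $\lfloor 9n^2/10\rfloor$.
\end{Cor}

Frobenius kernels of large height, for $p>3$, were studied by Levy, Ngo and \v{S}ivic \cite{LNS}.

\subsection{Notation}
All modules are finite-dimensional, and all varieties carry their reduced structure. We write $\hom(M,N):=\dim\Hom(M,N)$, and $D$ denotes the $K$-dual. For a non-empty constructible subset $\cX$ of $\md(B,n)$ we set
\[
c(\cX):=n^2-\dim\cX .
\]
The ring $S:=K[X,Y]$ has its usual grading, and $A=S/(f,g)$ is always as in Theorem~\ref{thm:intro1}. It is a graded complete intersection, and $A_0,\ldots,A_4$ have dimensions $1,2,3,2,1$. In particular $A$ is selfinjective with socle $A_4$, and the products $A_i\times A_{4-i}\to A_4$ are perfect pairings.

\section{Free summands and centralizers}

\subsection{Adding a fixed summand}
The next lemma is a standard dimension count, compare \cite{CBS}. We use it both for module varieties and for spaces of quiver representations. The corresponding base change groups are denoted by $G$ and $G'$.

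\begin{Lem}\label{lem:sum}
Let $Z$ be a module, and let $\cX'$ be a non-empty $G'$-stable constructible set of modules $M'$ on which
\[
d:=\hom(Z,Z)+\hom(Z,M')+\hom(M',Z)
\]
is constant. Let $\cX$ be the set of modules isomorphic to $Z\oplus M'$ for some $M'\in\cX'$. Then
\[
\dim G-\dim\cX=\dim G'-\dim\cX'+d .
\]
\end{Lem}

\begin{proof}
The map $G\times\cX'\to\cX$, $(\sigma,M')\mapsto\sigma\cdot(Z\oplus M')$, is surjective. By the Krull--Remak--Schmidt theorem, its fibre over a module $M\cong Z\oplus M'$ projects onto the orbit of $M'$. The fibres of this projection are cosets of the automorphism group of $M$. Hence every fibre of the original map has dimension
\[
\dim G'-\hom(M',M')+\hom(M,M)=\dim G'+d. \qedhere
\]
\end{proof}

Now let $B$ be a local selfinjective factor algebra of $S$ of dimension $l$, and let $\omega$ span its socle. If $u\in M$ and $\omega u\ne0$, then $Bu\cong B$ is injective and therefore a direct summand of $M$. Consequently $\omega$ has rank $k$ on $M$ if and only if $M\cong B^k\oplus M'$ with $\omega M'=0$. Put $n:=\dim M$ and $n':=\dim M'$. From $B\cong DB$ we get $\hom(B,M')=\hom(M',B)=n'$, and so
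\begin{equation}\label{eq:end}
\hom(M,M)-\hom(M',M')=k^2l+2kn'=\frac{n^2-n'^2}{l}.
\end{equation}

For $B=A$, let $\cX_k(n)\subseteq\md(A,n)$ be the set on which $\omega$ has rank $k$. Lemma~\ref{lem:sum} and \eqref{eq:end} give the following.

\begin{Cor}\label{cor:free}
If $n'=n-9k\ge0$, then
\[
c(\cX_k(n))=c(\cX_0(n'))+\frac{n^2-n'^2}{9}.
\]
\end{Cor}

\subsection{Restricted nullcones of centralizers}
We compare an open orbit with an irreducible subset of larger dimension. A comparison of this kind is used in \cite[Section~5]{BS} to prove reducibility of module varieties.

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
Each $y\in\z(e)\cap\cN_1$ defines a $B_p$-module $M_y$ on which $X$ and $Y$ act by $e$ and $y$. Let $\cU$ be the open subset of $\z(e)\cap\cN_1$ on which $e^{p-1}y^{p-1}$ has rank at least $k$. Since $\dim M_y=kp^2+1$, we have $y\in\cU$ if and only if $M_y\cong B_p^k\oplus K$. On the latter module $X$ has the same Jordan type as $e$. So $\cU$ is non-empty, and it is a single orbit of the connected group $\z(e)^\times$. Its closure is therefore an irreducible component of $\z(e)\cap\cN_1$. By \eqref{eq:end} the codimension of this component in $\z(e)$ is
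\[
\dim\End(B_p^k\oplus K)=k^2p^2+2k+1 .
\]

On the other hand, $\z(e)=\End_{K[X]}(N\oplus K)$ with $N=(K[X]/(X^p))^{kp}$. The Jacobson radical $J$ of this algebra has codimension $k^2p^2+1$. It is spanned by $X\End(N)$, $\Hom(N,K)$ and $\Hom(K,N)$. Every map $N\to K$ vanishes on $XN$. Every map $K\to N$ has image in $X^{p-1}N$, which lies in $X^2N$ because $p\ge3$. Thus $J$ maps each term of the chain
\[
N\oplus K\supset XN\oplus K\supset X^2N\supset\cdots\supset X^pN=0
\]
into the next one. It follows that $J^p=0$. The linear space $J$ is then contained in an irreducible component of $\z(e)\cap\cN_1$, and this component has codimension at most $k^2p^2+1$ in $\z(e)$.
\end{proof}

For example, take $p=3$ and $e\in\gl_{10}$ of Jordan type $(3,3,3,1)$. Then $\dim\z(e)=34$, and $\z(e)\cap\cN_1$ has a component of dimension $22$ and another of dimension at least $24$.

\section{Radical layerings}

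\subsection{Reduction to graded modules}
The set $\cX_0(n)$ consists of the modules annihilated by $\m^4$. It is the union of the locally closed sets $\cR(\bh)$ of modules with radical layering $\bh=(h_0,h_1,h_2,h_3)$, where $\sum h_i=n$. For cyclic modules this is the stratification by Hilbert functions of Brian\c{c}on \cite{Br} and Iarrobino \cite{I}.

Fix a decomposition $K^n=M_0\oplus M_1\oplus M_2\oplus M_3$ with $\dim M_i=h_i$. Let $\cG(\bh)$ be the variety of graded $A$-module structures on this graded space which are generated in degree $0$.

\begin{Lem}\label{lem:graded}
If $\cR(\bh)$ is non-empty, then
\[
c(\cR(\bh))=\sum_{i=0}^3h_i^2+h_0h_1+h_1h_2+h_2h_3-h_0h_2-h_1h_3-\dim\cG(\bh).
\]
\end{Lem}

\begin{proof}
Let $\cY\subseteq\cR(\bh)$ be the set of modules $M$ with $\m^iM=\bigoplus_{j\ge i}M_j$ for all $i$. The radical filtration defines a $\GL_n$-equivariant morphism from $\cR(\bh)$ to a partial flag variety, and $\cY$ is one of its fibres. Therefore
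\[
\dim\cR(\bh)=\dim\cY+\sum_{i<j}h_ih_j .
\]
A point of $\cY$ is given by blocks $x_{ij},y_{ij}\colon M_i\to M_j$ with $i<j$. The blocks with $j=i+1$ must form a point of $\cG(\bh)$. The cubic relations involve no other blocks. The only further condition comes from the commutator, and it reads
\[
x_{23}y_{02}-y_{23}x_{02}+x_{13}y_{01}-y_{13}x_{01}=0 .
\]
These are $h_0h_3$ linear equations in the blocks with $j\ge i+2$. They are independent, since $(x_{23},y_{23})\colon M_2^2\to M_3$ is surjective. Hence
\[
\dim\cY=\dim\cG(\bh)+2h_0h_2+2h_1h_3+h_0h_3 .
\]
Now use $n^2=\sum_i h_i^2+2\sum_{i<j}h_ih_j$.
\end{proof}

\subsection{Three layers}
When $h_3=0$ we regard $\bh$ as an element of $\N^3$. Such a triple is \emph{admissible} if $h_1\le2h_0$ and $h_2\le2h_1-h_0$.

\begin{Prop}\label{prop:three}
Let $\bh\in\N^3$ with $|\bh|=n$. Then $\dim\cR(\bh)\le n^2-q(\bh)$. If $\bh$ is admissible, then $\cR(\bh)$ has exactly one irreducible component of dimension $n^2-q(\bh)$.
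\end{Prop}

\begin{proof}
The cubic relations hold automatically. Thus a point of $\cG(\bh)$ is the same as a surjection $(x_{01},y_{01})\colon M_0^2\to M_1$ together with a surjection onto $M_2$ from the cokernel of
\[
\theta\colon M_0\to M_1^2,\qquad u\mapsto(y_{01}u,-x_{01}u).
\]
Let $\cG_j\subseteq\cG(\bh)$ be the subset on which $\dim\ker\theta=j$. On this subset the cokernel has dimension $2h_1-h_0+j$. The maps $\theta$ with kernel of dimension $j$ form an irreducible set of codimension $j(2h_1-h_0+j)$. So if $\cG_j$ is non-empty, then $h_2\le2h_1-h_0+j$, and $\cG_j$ is irreducible of dimension
\[
2h_0h_1+h_2(2h_1-h_0)-j(2h_1-h_0+j-h_2).
\]
By the proof of Lemma~\ref{lem:graded}, the corresponding subset of $\cR(\bh)$ is irreducible of dimension
\[
n^2-q(\bh)-j(2h_1-h_0+j-h_2)\le n^2-q(\bh).
\]
Suppose that $\bh$ is admissible. Then this inequality is strict for $j>0$. Moreover, for general $x_{01},y_{01}$ the map $M_0^2\to M_1$ is surjective and $\theta$ is injective, so $\cG_0$ is non-empty.
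\end{proof}

For admissible $\bh$ we denote the closure of this component by $\cZ(\bh)$.

\begin{Lem}\label{lem:lattice}
\leavevmode
\begin{itemize}
\item[(i)] For all $\bh\in\Z^3$ we have $q(\bh)\ge|\bh|^2/10$.
\item[(ii)] For each $n\ge2$ there is an admissible $\bh$ with $|\bh|=n$ and $q(\bh)=\lceil n^2/10\rceil$.
\item[(iii)] For $n\ge120$, every $\bh\in\Z^3$ with $|\bh|=n$ and $q(\bh)=\lceil n^2/10\rceil$ lies in $\N^3$ and is admissible. The number of these triples is the one given in Theorem~\ref{thm:intro1}(iii).
\end{itemize}
\end{Lem}

\begin{proof}
The substitution
\[
(z_1,z_2,z_3):=(h_1,\ h_0-h_1+h_2,\ h_0-h_2)
\]
identifies $\Z^3$ with the lattice of integer vectors with even coordinate sum. It gives $2q(\bh)=z_1^2+z_2^2+z_3^2$ and $|\bh|=2z_1+z_2$. Part (i) is now the Cauchy--Schwarz inequality.

We have
\[
q(\bh+(3,4,3))=q(\bh)+2|\bh|+10,
\]
so adding $(3,4,3)$ does not change $10q(\bh)-|\bh|^2$. It also preserves admissibility. For (ii) it is therefore enough to treat $2\le n\le11$. The admissible triples
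\begin{gather*}
(1,1,0),\ (1,1,1),\ (1,2,1),\ (1,2,2),\ (2,2,2),\\
(2,3,2),\ (2,3,3),\ (3,3,3),\ (3,4,3),\ (3,5,3)
\end{gather*}
have the required values $q=1,1,2,3,4,5,7,9,10,13$.

For (iii) write $n=10m+j$ with $-4\le j\le5$, and put $\bv:=\bh-m(3,4,3)$. The conditions become $|\bv|=j$ and $q(\bv)=\lceil j^2/10\rceil$. For $j\ge0$ the solutions in the coordinates $z$ are
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
z&(0,0,0)&(1,-1,0),\ (0,1,\pm1)&(1,0,\pm1)&(1,1,0)&(2,0,0)&(2,1,\pm1)
\end{array}
\]
and for $j<0$ they are the negatives of those for $-j$. In each case the entries of $\bv$ have absolute value at most $2$. As $m\ge12$, the triple $\bh$ is non-negative and admissible.
\end{proof}

\section{Modules with four layers}

\subsection{Kronecker modules}
A \emph{Kronecker module} $U=(U_0\rightrightarrows U_1)$ is a pair of linear maps $x,y\colon U_0\to U_1$. We recall some standard facts, see \cite[Section~VIII.7]{ARS}. The indecomposable Kronecker modules are:
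\begin{itemize}
\item the preprojective modules $P_j=(S_{j-1}\rightrightarrows S_j)$, of dimension vector $(j,j+1)$, for $j\ge0$;
\item the regular modules, of dimension vector $(j,j)$, for $j\ge1$;
\item the preinjective modules $I_j=DP_j$, of dimension vector $(j+1,j)$, for $j\ge0$.
\end{itemize}
There are no non-zero maps from a later class in this list to an earlier one, and
\[
\hom(P_j,P_i)=\hom(I_i,I_j)=\max\{0,i-j+1\}.
\]
The modules $P_0$ and $P_1$ are projective, $I_0$ is simple and injective, and $\Ext^1(P_j,U)\cong D\Hom(U,P_{j-2})$ for $j\ge2$. The Euler form is
\[
\langle(a,b),(a',b')\rangle=aa'+bb'-2ab'.
\]
The tilting module $P_3\oplus P_4$ generates all indecomposable modules except $P_0,P_1,P_2$. Since $P_4$ is a quotient of $P_3^2$, these modules are already generated by $P_3$.

\subsection{From the upper to the lower half}
For a Kronecker module $U$, let $\widetilde U$ be the graded $A$-module generated by $U_0$ in degree $0$ and by $U_1$ in degree $1$, subject to the relations $X\cdot u=x(u)$ and $Y\cdot u=y(u)$ for $u\in U_0$. Define
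\[
\Psi(U):=(\widetilde U_2\rightrightarrows\widetilde U_3).
\]
The functor $\Psi$ is additive and preserves surjections.

\begin{Lem}\label{lem:psi}
We have
\[
\Psi(P_1)\cong I_2,\qquad \Psi(P_2)\cong I_1\oplus I_0^2,\qquad \Psi(I_0)=0 .
\]
If $U$ has dimension vector $(a,b)$ and no summand isomorphic to $P_0$, $P_1$, $P_2$ or $I_0$, then $\Psi(U)\cong I_0^{2b-a}$.
\end{Lem}

\begin{proof}
Let $j\ge1$. The $S$-module $\m^{j-1}$ is generated by $S_{j-1}$ with linear relations. Hence $\widetilde{P_j}$ is isomorphic to $\m^{j-1}/(f,g)\m^{j-1}$ up to a shift of degrees, and
\[
\Psi(P_j)\cong(S_{j+1}\rightrightarrows A_{j+2}).
\]
For $j=1$ this is $(A_2\rightrightarrows A_3)$, the dual of $(A_1\rightrightarrows A_2)=P_2$. For $j=2$ the forms $f$ and $g$ span a submodule $I_0^2$, which splits off. The quotient $(A_3\rightrightarrows A_4)$ is the dual of $(A_0\rightrightarrows A_1)=P_1$. For $j=3$ the second space is $A_5=0$. Clearly $\Psi(I_0)=0$.

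Let $U$ be as in the last statement. It is generated by $P_3$, so $\widetilde U_3=0$. The space $\widetilde U_2$ is the cokernel of $U_0\to U_1^2$, $u\mapsto(y(u),-x(u))$. This map is injective because $I_0$ is not a summand of $U$. Thus $\dim\widetilde U_2=2b-a$.
\end{proof}

For $M\in\cG(\bh)$ put
\[
U:=(M_0\rightrightarrows M_1)\quad\text{and}\quad W:=(M_2\rightrightarrows M_3).
\]
Since $M$ is generated in degree $0$, the module $U$ has no summand $P_0$. Write
\[
U\cong P_1^\alpha\oplus P_2^\beta\oplus U'\oplus I_0^\varepsilon,
\]
where $U'$ has no summand $P_0$, $P_1$, $P_2$ or $I_0$. Every indecomposable summand of $U'$ has a dimension vector $(a,b)$ with $1/2\le b/a\le4/3$. So the dimension vector of $U'$ equals
\[
\gamma(3,4)+\delta(2,1)
\]
for unique rational numbers $\gamma,\delta\ge0$. Lemma~\ref{lem:psi} gives
\begin{equation}\label{eq:psi}
\Psi(U)\cong I_2^\alpha\oplus I_1^\beta\oplus I_0^{2\beta+5\gamma}.
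\end{equation}
The natural map $\widetilde U\to M$ induces a surjection $\Psi(U)\to W$. Each indecomposable summand of $W$ thus receives a non-zero map from $I_0$, $I_1$ or $I_2$. Therefore
\[
W\cong I_0^r\oplus I_1^s\oplus I_2^t
\]
for some $r,s,t\in\N$. The same surjection shows that
\begin{equation}\label{eq:constraints}
s+2t\le2\alpha+\beta,\qquad\text{and}\qquad \alpha\ge1\ \text{ if }\ t\ge1 .
\end{equation}
We call $\tau=(\alpha,\beta,\gamma,\delta,\varepsilon,r,s,t)$ the \emph{type} of $M$. It determines $\bh$ by
\begin{equation}\label{eq:h}
\begin{aligned}
h_0&=\alpha+2\beta+3\gamma+2\delta+\varepsilon,&\qquad h_2&=r+2s+3t,\\
h_1&=2\alpha+3\beta+4\gamma+\delta,& h_3&=s+2t .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:n}
n=3\alpha+5\beta+7\gamma+3\delta+\varepsilon+r+3s+5t .
\end{equation}
Only finitely many types occur for a given $\bh$.

\subsection{A dimension estimate}
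Define
\begin{align*}
F(\tau):={}&3\alpha^2+7\beta^2+13\gamma^2+3\delta^2+\varepsilon^2+9\alpha\beta+13\alpha\gamma+19\beta\gamma\\
&+\delta(7\alpha+11\beta+9\gamma)+\varepsilon(3\alpha+5\beta+7\gamma+3\delta)\\
&+r^2+3s^2+7t^2+3rs+5rt+9st\\
&-r(2\alpha+3\beta+4\gamma+\delta+\varepsilon)-s(2\alpha+2\beta+2\gamma+3\delta+2\varepsilon)\\
&-t(2\alpha+3\beta+5\gamma+5\delta+3\varepsilon).
\end{align*}

\begin{Prop}\label{prop:estimate}
If $\cR(\bh)$ is non-empty, then $c(\cR(\bh))\ge F(\tau)$ for the type $\tau$ of some $M\in\cG(\bh)$.
\end{Prop}

\begin{proof}
The modules of a given type $\tau$ form a constructible subset $\cG(\tau)$ of $\cG(\bh)$. Choose $\tau$ with $\dim\cG(\tau)=\dim\cG(\bh)$. We bound the image and the fibres of the map $M\mapsto(U,W)$ on $\cG(\tau)$.

Let $(a,b)=(3\gamma+2\delta,\,4\gamma+\delta)$ be the dimension vector of $U'$. Since $\Ext^1(P_1\oplus P_2,U')=0$, we have
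\[
\hom(P_1,U')=a,\qquad \hom(P_2,U')=2a-b=2\gamma+3\delta .
\]
Furthermore $\hom(U',I_0)=a$, while $\Hom(U',P_1\oplus P_2)$ and $\Hom(I_0,U')$ vanish. The modules $U'$ lie in an affine space of dimension $2ab$, and their base change group has dimension $a^2+b^2$. The difference is $(a-b)^2=(\gamma-\delta)^2$. Apply Lemma~\ref{lem:sum} with $Z=P_1^\alpha\oplus P_2^\beta\oplus I_0^\varepsilon$. It shows that the possible $U$ form a set of dimension at most $h_0^2+h_1^2-d_1$, where
\begin{align*}
d_1:={}&(\alpha+\beta)^2+(\gamma-\delta)^2+\varepsilon^2+\alpha(3\gamma+2\delta)+\beta(2\gamma+3\delta)\\
&+\varepsilon(\alpha+2\beta+3\gamma+2\delta).
\end{align*}
The possible $W$ form one orbit, of dimension $h_2^2+h_3^2-d_2$, where
\[
d_2:=\hom(W,W)=r^2+s^2+t^2+2rs+2st+3rt .
\]
For fixed $U$ and $W$, the two maps $M_1\to M_2$ are determined by the induced homomorphism $\Psi(U)\to W$. By \eqref{eq:psi} they range over a set of dimension at most
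\[
d_3:=\hom(\Psi(U),W)=\alpha(3r+2s+t)+\beta(4r+s)+5\gamma r .
\]
Altogether $\dim\cG(\bh)\le\sum_ih_i^2-d_1-d_2+d_3$, and Lemma~\ref{lem:graded} yields
\[
c(\cR(\bh))\ge(d_1+h_0h_1)+(d_2+h_2h_3)+\big((h_1-h_0)h_2-h_1h_3-d_3\big).
\]
Substitute \eqref{eq:h}. The first bracket becomes the first two lines in the definition of $F(\tau)$. The second bracket becomes the third line, and the last bracket becomes the last two lines.
\end{proof}

\subsection{A quadratic inequality}

\begin{Prop}\label{prop:inequality}
Let $\tau$ be the type of a module in $\cG(\bh)$. Then $10F(\tau)\ge n^2$. If $h_3>0$ and $n\ge120$, then $10F(\tau)>n^2+9$.
\end{Prop}

\begin{proof}
We complete the square in $r$. Using \eqref{eq:n} and comparing coefficients, we obtain
\begin{equation}\label{eq:identity}
9\big(10F(\tau)-n^2\big)=L^2+5\Phi,
\end{equation}
where
\[
L:=13\alpha+20\beta+27\gamma+8\delta+6\varepsilon-9r-12s-20t
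\]
and
\begin{align*}
\Phi:={}&(2\alpha+\beta)^2+9s^2+12st+t^2+6s(\beta-\alpha)+2t(7\alpha+8\beta)\\
&+25\delta^2+24\delta\varepsilon+9\varepsilon^2\\
&+4\delta(13\alpha+20\beta-12s-20t)+6\varepsilon(2\alpha+4\beta-3s-4t)\\
&+18\gamma(\alpha+s+2\varepsilon).
\end{align*}
Set
\[
\pi:=2\alpha+\beta,\qquad \eta:=5\delta+\tfrac{12}{5}\varepsilon,\qquad \kappa:=\tfrac52s+3t .
\]
All entries of $\tau$ are non-negative, and $\pi\ge s+2t$ by \eqref{eq:constraints}. We estimate $\Phi$ line by line.

We have $6s(\beta-\alpha)\ge-3s\pi$ and $2t(7\alpha+8\beta)\ge7t\pi\ge7st+14t^2$. So the first line is at least
\[
\pi^2-3s\pi+9s^2+19st+15t^2=(\pi-\tfrac32s)^2+\kappa^2+\tfrac12s^2+4st+6t^2 .
\]
The second line is at least $\eta^2$. Since $13\alpha+20\beta\ge\frac{13}{2}\pi$ and $2\alpha+4\beta\ge\pi$, the third line is at least
\[
-\delta(22s+28t)-12\varepsilon(s+t)\ge-2\eta\kappa .
\]
Adding these estimates, we get
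\begin{equation}\label{eq:phi}
\Phi\ge(\pi-\tfrac32s)^2+(\eta-\kappa)^2+\tfrac12s^2+4st+6t^2+18\gamma(\alpha+s)\ge0 .
\end{equation}
With \eqref{eq:identity} this proves the first claim.

Now assume that $h_3>0$ and $10F(\tau)\le n^2+9$. Then $|L|\le9$ and $\Phi\le81/5$. From $s+2t>0$ and \eqref{eq:constraints} we get $\alpha+s\ge1$. The numbers $s$, $t$ and $\pi$ are integers, so \eqref{eq:phi} implies
\[
s\le5,\qquad t\le1,\qquad \pi\le11,\qquad \eta\le20,\qquad \gamma\le\tfrac{9}{10}.
\]
It follows that
\begin{align*}
9n&=-L+(40\alpha+65\beta)+90\gamma+(35\delta+15\varepsilon)+15s+25t\\
&\le9+65\pi+81+7\eta+75+25\le1045 .
\end{align*}
Hence $n<120$.
\end{proof}

\section{Components of maximal dimension}

The following theorem contains all three parts of Theorem~\ref{thm:intro1}. The count of components in part (iii) was made in Lemma~\ref{lem:lattice}(iii).

\begin{Thm}
Let $A=K[X,Y]/(f,g)$ with $f$ and $g$ coprime cubic forms.
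\begin{itemize}
\item[(i)] We have $c(\md(A,n))=\lceil n^2/10\rceil$.
\item[(ii)] For $n\ge10$, the modules with a non-zero free summand form a non-empty open subset of $\md(A,n)$ of dimension less than $\dim\md(A,n)$.
\item[(iii)] For $n\ge120$, the components of maximal dimension are the sets $\cZ(\bh)$ with $|\bh|=n$ and $q(\bh)=\lceil n^2/10\rceil$.
\end{itemize}
\end{Thm}

\begin{proof}
Propositions~\ref{prop:estimate} and~\ref{prop:inequality} give $c(\cX_0(n))\ge n^2/10$ for all $n$. For $n'=n-9k\ge0$, Corollary~\ref{cor:free} then gives
\begin{equation}\label{eq:final}
c(\cX_k(n))\ge\frac{n'^2}{10}+\frac{n^2-n'^2}{9}=\frac{n^2}{10}+\frac{n^2-n'^2}{90}.
\end{equation}
The sets $\cX_k(n)$ cover $\md(A,n)$, and $c$ takes integer values. Hence $c(\md(A,n))\ge\lceil n^2/10\rceil$. For $n\ge2$ equality holds by Proposition~\ref{prop:three} and Lemma~\ref{lem:lattice}(ii). For $n\le1$ the variety is a point. This proves (i).

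Let $n\ge10$. The union of the $\cX_k(n)$ with $k\ge1$ is the open set on which $\omega\ne0$, and it contains $A\oplus K^{n-9}$. For $k\ge1$ we have $n^2-n'^2\ge18n-81>90$. So \eqref{eq:final} shows that $c(\cX_k(n))>\lceil n^2/10\rceil$, and (ii) follows.

Finally, let $n\ge120$, and let $\cZ$ be a component of maximal dimension. By (ii) its general module has no free summand, so it lies in some $\cR(\bh)$. If $h_3>0$, then Propositions~\ref{prop:estimate} and~\ref{prop:inequality} give
\[
c(\cR(\bh))>\frac{n^2+9}{10}\ge\lceil n^2/10\rceil,
\]
which is impossible. Thus $h_3=0$. Proposition~\ref{prop:three} and Lemma~\ref{lem:lattice}(i) now force $q(\bh)=\lceil n^2/10\rceil$. By Lemma~\ref{lem:lattice}(iii) the triple $\bh$ is admissible, and therefore $\cZ=\cZ(\bh)$. Conversely, each such $\cZ(\bh)$ is closed and irreducible of dimension $\dim\md(A,n)$, and its generic radical layering is $\bh$.
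\end{proof}

\end{document}
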